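# Subsequences of zero sequences for Bergman and mixed norm spaces induced by radial weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\omega$ be a radial weight on the unit disc and $\widehat\omega(r)=\int_r^1\omega(s)\,ds$. We prove that the zero sequences for the Bergman space $A^p_\omega$, or for the mixed norm space $A^{p,q}_\omega$, are closed under taking subsequences if and only if $\widehat\omega(r)\le C\widehat\omega(\frac{1+r}{2})$. This settles the Aleman–Sundberg problem on subsets of zero sets for all radial weights. We also characterize the weights for which an arbitrarily small loss in the exponent restores the property, and those for which some loss does. The last result identifies the radial growth algebras of the disc that have the property.

## 1. Introduction and basic notation

We write $\mathcal H(\mathbb D)$ for the analytic functions on the unit disc and $M_p(r,f)$, $0<p\le\infty$, for the usual integral means. A radial weight is a non-negative $\omega\in L^1([0,1))$ such that $\widehat\omega(r)=\int_r^1\omega(s)\,ds>0$ for all $r<1$. For $0<q<\infty$, the mixed norm space $A^{p,q}_\omega$ is formed by those $f\in\mathcal H(\mathbb D)$ with
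$$\|f\|^q=\int_0^1M_p^q(r,f)\,r\omega(r)\,dr<\infty,$$
and $A^p_\omega=A^{p,p}_\omega$ is the weighted Bergman space.

The class $\widehat{\mathcal D}$ is defined by the inequality $\widehat\omega(r)\le C\widehat\omega(\frac{1+r}2)$, $0\le r<1$. It is known to characterize several mapping properties of the Bergman projection [PR21, LW].

For $f\not\equiv0$, let $Z(f)$ be the sequence of its zeros, repeated according to multiplicity. The zero sequences for a space $X$ are the sequences $Z(f)$ with $f\in X$, so additional zeros are not allowed. We call $X$ *hereditary* if each subsequence of a zero sequence for $X$ is again a zero sequence for $X$.

Hardy spaces are hereditary by the Blaschke condition, and Horowitz [H] proved the same for the standard Bergman spaces. Aleman and Sundberg [AS] found that the property can fail for rapidly decreasing weights, and asked whether a restriction on the decay of the weight guarantees it; see [PR14, p. 38] and [KR, Section 1]. (We could not consult [AS], so we do not reproduce its exact hypotheses. No proof below uses it.)

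Positive answers were given by Peláez and Rättyä [PR14] for weights that are essentially constant on hyperbolic discs. Korhonen and Rättyä [KR, Theorems 1 and 5] treated weights of Bekollé–Bonami type and the class $\widehat{\mathcal D}$.

Our main purpose is to decide the question for every radial weight.

**Theorem 1.1.** *Let $\omega$ be a radial weight, $0<p\le\infty$ and $0<q<\infty$. Then $A^{p,q}_\omega$ is hereditary if and only if $\omega\in\widehat{\mathcal D}$. If $\omega\notin\widehat{\mathcal D}$, then for each $f$ in a dense $G_\delta$ subset of $A^{p,q}_\omega$, some subsequence of $Z(f)$ is not a zero sequence for $A^{p,q}_\omega$.*

The sufficiency for $p=q$ is the result of [KR] just mentioned. The main new assertion is the necessity.

Outside $\widehat{\mathcal D}$, one may ask how much the space must be enlarged. The answer depends on
$$\gamma(\omega)=\limsup_{r\to1^-}\frac{\log\widehat\omega\left(\frac{1+r}2\right)}{\log\widehat\omega(r)}\in[1,\infty].$$

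**Theorem 1.2.** *Let $\omega$ be a radial weight and $0<p<\infty$. Let $\mathcal S$ be the family of all subsequences of zero sequences for $A^p_\omega$.*

1. *Every member of $\mathcal S$ is a zero sequence for $A^s_\omega$ for all $0<s<p$ if and only if $\gamma(\omega)=1$.*
2. *If $\gamma(\omega)<\infty$, there is $s=s(p,\omega)>0$ such that every member of $\mathcal S$ is a zero sequence for $A^s_\omega$.*
3. *If $\gamma(\omega)=\infty$, some member of $\mathcal S$ is not a zero sequence for any $A^s_\omega$, $s>0$.*

For example, the weights $\exp(-\log^2\frac1{1-r})$, $\exp(-(1-r)^{-\alpha})$ with $\alpha>0$, and $\exp(-\exp\frac1{1-r})$ lie outside $\widehat{\mathcal D}$. Their indices are $1$, $2^\alpha$ and $\infty$.

The same arguments apply to the algebras
$$\mathcal A_\Psi=\{f\in\mathcal H(\mathbb D):\log|f(z)|\le C_f\Psi(|z|)\}.$$
Their zero sequences were described by Korenblum [Ko] for logarithmic $\Psi$, and by Shamoyan [S] for a class of regular majorants of finite order.

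**Theorem 1.3.** *Let $\Psi:[0,1)\to[1,\infty)$ be continuous, non-decreasing and unbounded. Then $\mathcal A_\Psi$ is hereditary if and only if $\Psi(\frac{1+r}2)\le C\Psi(r)$ for $0\le r<1$.*

Theorem 1.1 implies that no restriction on the rate at which a weight tends to zero guarantees heredity. It also shows that the Beurling-type theorem of [ARS] can hold in $A^2_\omega$ only if $\omega\in\widehat{\mathcal D}$.

**Corollary 1.4.**

1. *If $\eta:[0,1)\to(0,1]$ decreases to $0$, there is a continuous non-increasing $\omega$ with $\eta\le\omega\le1$ such that no $A^p_\omega$ is hereditary.*
2. *If $\omega\notin\widehat{\mathcal D}$, then $A^p_\omega$ has a non-trivial zero-based invariant subspace $I$ that is not generated by one function. For $p=2$, it is not generated by $I\ominus zI$.*

Our starting point is the device on which Moreno and Peláez [MP] base their duality theorem, following [PR21]. One cuts the disc at the radii where $\widehat\omega$ drops by a fixed factor. The norm becomes an $\ell^q$-sum over blocks, and membership in $\widehat{\mathcal D}$ becomes lacunarity. We use this decomposition for the positive results.

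For the negative results, we cut along the levels of a convex function determined by the moments of $\omega$. One monomial per block then produces functions with almost as many zeros as the norm permits. We select the zeros to be deleted by means of a Jensen formula whose kernel changes sign.

That formula combines two of the Fourier coefficient identities of Rubel and Taylor [RT]. Testing zero sequences against representing measures is a method of Khabibullin [Kh], and averaging over random coefficients to produce zeros is used in [LZ]. Other borrowed arguments are identified where they occur.

Section 2 collects the preliminary results. Theorem 1.1 is proved in Section 3, and the other statements in Section 4.

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the variables under consideration, and $a\asymp b$ if $a\lesssim b\lesssim a$. We put $x_+=\max\{x,0\}$ and $y(z)=\log\frac1{|z|}$. Normalized area measure is denoted by $dA$.

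## 2. Background

### 2.1. Radial weights and decomposition of the norm

Normalize $\omega$ so that $r\omega(r)\,dr$ is a probability measure, and let $\mu$ be its image under $y=\log\frac1r$. Set
$$\Omega(y)=-\log\mu((0,y]),\qquad y>0.$$
This function is continuous and non-increasing, and $\Omega(y)=-\log\widehat\omega(e^{-y})+O(1)$. Moreover,
$$\int e^{\theta\Omega}\,d\mu=\frac1{1-\theta},\qquad\theta<1.\tag{2.1}$$

For $r$ near $1$ we have $y(r)/3\le y(\frac{1+r}2)\le y(r)/2$. Hence the conditions $\omega\in\widehat{\mathcal D}$, $\gamma(\omega)=1$ and $\gamma(\omega)<\infty$ say, respectively, that
$$\Omega(y/2)-\Omega(y)\quad\text{is}\quad O(1),\quad o(\Omega(y)),\quad O(\Omega(y)),\qquad y\to0^+.$$

As in [MP], choose $y_n$ with $\Omega(y_n)=n$ for $n\ge1$, and put $r_n=e^{-y_n}$. Since $\mu((y_{n+1},y_n])=(1-e^{-1})e^{-n}$, every function $f$ with non-decreasing means satisfies
$$\|f\|^q\asymp\sum_{n=1}^\infty e^{-n}M_p^q(r_n,f).\tag{2.2}$$
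If $\omega\in\widehat{\mathcal D}$, there is $d\in\mathbb N$ such that
$$y_{n+d}\le y_n/2,\qquad n\ge1.\tag{2.3}$$

### 2.2. The growth function

In terms of the moments $\omega_{\xi+1}=\int_0^1r^{\xi+1}\omega(r)\,dr=\int e^{-\xi t}d\mu(t)$, define
$$\phi(y)=\sup_{\xi\ge0}\left(-\xi y-\log\omega_{\xi+1}\right),\qquad y>0.$$
The supremum is attained, because $\omega_{\xi+1}\ge e^{-\xi y/2-\Omega(y/2)}$. The function $\phi$ is convex and non-increasing. By Jensen's inequality it vanishes for $y\ge\bar y:=\int t\,d\mu(t)$, and $\bar y$ is finite. Thus $\tau=\phi''$ is a positive measure on $(0,\bar y]$, and
$$\phi(y)=\int(t-y)_+\,d\tau(t).\tag{2.4}$$

**Lemma 2.1.** *Let $\omega$ be a radial weight.*

1. *If $f\in A^{p,q}_\omega$, then $\log M_p(e^{-y},f)\le\phi(y)/q+\log\|f\|$.*
2. *For $L>1$, we have $(1-\frac1L)\Omega(Ly)-\log2\le\phi(y)\le\Omega(y)$. In particular, $\phi(0^+)=\infty$.*
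3. *$\gamma(\omega)<\infty$ if and only if $1+\phi(y/2)\lesssim1+\phi(y)$. In that case $1+\phi\asymp1+\Omega$.*
4. *If $\phi(y/2)/\phi(y)\to1$ as $y\to0^+$, then $\gamma(\omega)=1$.*
5. *If $\phi(y/2)-\phi(y)$ is bounded, then $\omega\in\widehat{\mathcal D}$.*

*Proof.* By the convexity theorems of Hardy and Hadamard, $q\log M_p(e^{-t},f)$ is convex and non-increasing in $t$. If $-\xi$ is the slope of a supporting line at $y$, then
$$M_p^q(e^{-t},f)\ge M_p^q(e^{-y},f)e^{-\xi(t-y)}.$$
Integration against $\mu$ gives (1).

The upper bound in (2) follows from $\omega_{\xi+1}\ge e^{-\xi y-\Omega(y)}$. For the lower bound, take $\xi=\Omega(Ly)/(Ly)$ and note that
$$\omega_{\xi+1}\le\mu((0,Ly])+e^{-\xi Ly}=2e^{-\Omega(Ly)}.$$
Part (3) follows from (2) with $L=2$. Under the hypothesis of (4), part (2) with $L$ arbitrarily large gives $\Omega/\phi\to1$, which proves (4).

For (5), let $y$ be small and let $\xi>0$ attain the supremum defining $\phi(y)$. Differentiation gives $\int te^{-\xi t}d\mu(t)=y\,\omega_{\xi+1}$. By Markov's inequality, $\mu((0,2y])\ge\omega_{\xi+1}/2$. Since $\phi(y/2)\ge\phi(y)+\xi y/2$, we obtain
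$$\phi(2y)\le\Omega(2y)\le\phi(y)+\xi y+\log2\le2\phi(y/2)-\phi(y)+\log2.$$
So $\Omega-\phi$ is bounded, and $\omega\in\widehat{\mathcal D}$. ∎

The failure of these conditions is detected by second differences. Put
$$\Lambda_h(y)=(h-|y-3h|)_+,\qquad D(h)=\int\Lambda_h\,d\tau=\phi(2h)-2\phi(3h)+\phi(4h).$$

**Lemma 2.2.** *Let $k\to\infty$ through the integers.*

1. *If $\omega\notin\widehat{\mathcal D}$, then $\limsup D(1/k)=\infty$.*
2. *If $1<\gamma(\omega)<\infty$, then $\limsup D(1/k)/\phi(1/k)>0$.*

*Proof.* Let $D^*(y)=\max_{k\le4/y}D(1/k)$. For small $y$, the interval $[y,2y]$ is covered by three intervals $[\frac5{2k},\frac7{2k}]$ with $k\le4/y$. On such an interval $\Lambda_{1/k}\ge\frac1{2k}$. Hence $\tau([y,2y])\le24D^*(y)/y$. Summing over dyadic intervals,
$$\phi(y)-\phi(2y)\le y\,\tau([y,\infty))\le48D^*(y)+O(y).$$

If $D(1/k)$ is bounded, Lemma 2.1(5) gives $\omega\in\widehat{\mathcal D}$. If $\gamma(\omega)<\infty$ and $D(1/k)=o(\phi(1/k))$, then $D^*(y)=o(\phi(y/4))=o(\phi(2y))$. Lemma 2.1(4) then gives $\gamma(\omega)=1$. ∎

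### 2.3. Division by canonical products

We use the factors $E_\ell(R(z,\zeta))$ of Tsuji [T], where
$$E_\ell(w)=(1-w)\exp\Big(w+\dots+\frac{w^\ell}\ell\Big),\qquad R(z,\zeta)=\frac{1-|\zeta|^2}{1-\bar\zeta z}.$$
For $\zeta\ne0$, such a factor has exactly one zero in $\mathbb D$, at $z=\zeta$.

The following lemma is an integrated form of an inequality of Luecking [L]. We include the argument.

**Lemma A.** *Let $f\in\mathcal H(\mathbb D)$ with $f(0)\ne0$, put $F=\max\{1,|f|\}$, and assume $\log F\in L^1(dA)$. Each subsequence $Z'$ of $Z(f)$ is the zero sequence of some $g\in\mathcal H(\mathbb D)$ such that*
$$\log M_p(e^{-y},g)\le C+\sum_{j=1}^\infty2^{-j}\log M_p\big(e^{-2^{-j-3}y},F\big),\qquad0<y\le1,\quad0<p\le\infty.$$

*Proof.* Let $\chi(t)=\log\frac1t-\frac{1-t^2}2\ge0$ and $\varphi_z(\zeta)=\frac{z-\zeta}{1-\bar z\zeta}$. Integrating Jensen's formula for $f\circ\varphi_z$ over the radius gives, whenever $f(z)\ne0$,
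$$\log|f(z)|+\sum_{\zeta\in Z(f)}\chi(|\varphi_z(\zeta)|)\le\int_{\mathbb D}\log F(w)\frac{(1-|z|^2)^2}{|1-\bar wz|^4}\,dA(w).\tag{2.5}$$
Taking $z=0$ shows that $C:=\sum\chi(|\zeta|)$ is finite. Hence $\sum(1-|\zeta|)^2<\infty$, and
$$g(z)=f(z)\Big/\prod_{\zeta\in Z(f)\setminus Z'}E_1(R(z,\zeta))$$
is analytic with $Z(g)=Z'$.

We have $|1-R|=|\zeta||\varphi_z(\zeta)|$ and
$$2\operatorname{Re}R=(1-|\zeta|^2)\Big(1+\frac{1-|\zeta z|^2}{|1-\bar\zeta z|^2}\Big)\ge(1-|\zeta|^2)+(1-|\varphi_z(\zeta)|^2).$$
Therefore $\log|E_1(R)|\ge-\chi(|\zeta|)-\chi(|\varphi_z(\zeta)|)$. It follows that $\log|g(z)|-C$ is at most the right side of (2.5).

The functional $u\mapsto\log\|e^u\|_{L^p(\partial\mathbb D)}$ is convex and rotation invariant. Thus, for $r=e^{-y}$,
$$\log M_p(r,g)\le C+\int_0^1\log M_p(s,F)\,\frac{2s(1-r^2)^2(1+r^2s^2)}{(1-r^2s^2)^3}\,ds.$$
The probability density here is at most $4/(1-r^2)\le8/y$. So it gives mass at most $2^{-j}$ to $\{s>e^{-2^{-j-3}y}\}$. Since $M_p(s,F)$ is non-decreasing, summation by parts finishes the proof. ∎

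All our spaces are stable under multiplication by $z$ and, when the quotient is analytic, under division by $z-\zeta$. The assumption $f(0)\ne0$ will therefore be harmless.

## 3. Proof of Theorem 1.1

### 3.1. Sufficiency

Let $\omega\in\widehat{\mathcal D}$ and $f\in A^{p,q}_\omega$ with $f(0)\ne0$. Then $\Omega(y)=O(\log\frac1y)$ near $0$, so Lemma 2.1 shows that Lemma A applies. Let $g$ be the function it assigns to a given subsequence.

By (2.2), the numbers $c_n=e^{-n}M_p^q(r_n,F)$ are summable. For large $n$, Lemma A, (2.3) and the arithmetic–geometric mean inequality give
$$e^{-n}M_p^q(r_n,g)\lesssim\prod_{j\ge1}\big(e^{d(j+3)}c_{n+d(j+3)}\big)^{2^{-j}}\le e^{5d}\sum_{j\ge1}2^{-j}c_{n+d(j+3)}.$$
Summing in $n$ and using (2.2) again, we conclude that $g\in A^{p,q}_\omega$.

### 3.2. A Jensen formula on two circles

Given $0<a<b$ and $k\in\mathbb N$, define $\alpha,\beta>0$ by
$$\alpha+\beta=1,\qquad\beta=\alpha e^{k(b-a)}.$$
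For $\theta\in\mathbb R$, define a probability measure $m_\theta$ by
$$\int u\,dm_\theta=\int_0^{2\pi}\Big[\alpha\big(1+\cos(kt-\theta)\big)u(e^{-a+it})+\beta\big(1-\cos(kt-\theta)\big)u(e^{-b+it})\Big]\frac{dt}{2\pi}.$$
Put
$$N(y)=\alpha(y-a)_++\beta(y-b)_+,\qquad W(y)=\frac{\beta e^{-k|y-b|}-\alpha e^{-k|y-a|}}{2k},$$
$$V_\theta(e^{-y+ix})=N(y)+W(y)\cos(kx-\theta),\qquad T(y)=\int_0^{2\pi}\big(N(y)+W(y)\cos t\big)_+\frac{dt}{2\pi}.$$
Explicitly,
$$W(y)=\begin{cases}0,&y\le a,\\ \frac\alpha k\sinh k(y-a),&a\le y\le b,\\ W(b)e^{-k(y-b)},&y\ge b.\end{cases}\tag{3.1}$$
In particular $0\le W\le\frac\beta{2k}$, and so
$$V_\theta=0\ \text{ if }y\le a,\qquad V_\theta\ge0\ \text{ if }y\ge b+\tfrac1k,\qquad V_\theta\le2\ \text{ if }y\le1.\tag{3.2}$$

**Lemma 3.1.** *Let $0<u\le\infty$, $0<s<\infty$ and $g\in A^{u,s}_\omega$ with $g(0)\ne0$. There is $C_g$, independent of $a,b,k,\theta$, such that*
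$$\sum_{\zeta\in Z(g)}V_\theta(\zeta)\le\frac1s\int N\,d\tau+C_g.$$

*Proof.* Since $\alpha e^{-ka}=\beta e^{-kb}$, we have $\int z^n\,dm_\theta=0$ for all $n\ge1$. So $m_\theta$ reproduces at the origin every function harmonic near $\{|z|\le e^{-a}\}$.

For $\zeta=e^{-y+ix}$, expanding the logarithm gives
$$\int_0^{2\pi}\log\Big|1-\frac{e^{-c+it}}\zeta\Big|\big(1\pm\cos(kt-\theta)\big)\frac{dt}{2\pi}=(y-c)_+\mp\frac{e^{-k|y-c|}}{2k}\cos(kx-\theta).$$
Hence $\int\log|1-z/\zeta|\,dm_\theta(z)=V_\theta(\zeta)$. Factoring out the zeros of $g$ in $\{|z|\le e^{-a}\}$, we obtain
$$\sum_{\zeta\in Z(g)}V_\theta(\zeta)=\int\log|g|\,dm_\theta-\log|g(0)|.$$

The probability densities $1\pm\cos(kt-\theta)$ are at most $2$. By Jensen's inequality and Lemma 2.1(1),
$$\int\log|g|\,dm_\theta\le\frac{\alpha\phi(a)+\beta\phi(b)}s+\frac{\log2}u+\log\|g\|_{A^{u,s}_\omega}.$$
Finally, $\alpha\phi(a)+\beta\phi(b)=\int N\,d\tau$ by (2.4). ∎

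### 3.3. Functions with many zeros

Divide $(0,\infty)$ into the blocks $J_n=\{y:n\le\phi(y)<n+1\}$, $n\ge0$. For $n\ge1$, let $\xi_n$ attain the supremum defining $\phi$ at the right endpoint of $J_n$. Set
$$u_0=1,\qquad u_n(z)=\omega_{\xi_n+1}^{-1/q}\,z^{\lceil\xi_n/q\rceil}.$$
Directly from these definitions,
$$\|u_n\|_{A^{p,q}_\omega}\le1,\qquad\log|u_n(e^{-y})|\ge\frac nq-\bar y\ge\frac{\phi(y)-1}q-\bar y\quad(y\in J_n).\tag{3.3}$$

**Lemma 3.2.** *Let $L_i\to\infty$. For each $i$, let $\rho_i$ be a real measure of total variation at most $2$, concentrated on at most $L_i$ blocks, and put $S_i(y)=\int(y-t)_+\,d\rho_i(t)$. There is $C=C(q)$ such that every $f$ in a dense $G_\delta$ subset of $A^{p,q}_\omega$ satisfies $f(0)\neq0$ and*
$$\sum_{\zeta\in Z(f)}S_i(y(\zeta))\ge\frac1q\int S_i\,d\tau-C\log L_i\quad\text{for infinitely many }i.\tag{3.4}$$

*Proof.* For $f(0)\ne0$, define
$$e_f(t)=\frac{\phi(t)}q-\int_0^{2\pi}\log|f(e^{-t+ix})|\frac{dx}{2\pi}=\frac{\phi(t)}q-\log|f(0)|-\sum_{\zeta\in Z(f)}(y(\zeta)-t)_+.$$
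Lemma 2.1(1) gives $e_f\ge-\log\|f\|$. By (2.4) and Fubini's theorem,
$$\frac1q\int S_i\,d\tau-\sum_{\zeta\in Z(f)}S_i(y(\zeta))=\int\big(e_f+\log|f(0)|\big)d\rho_i\le\int e_f\,d|\rho_i|+C_f.\tag{3.5}$$

Let $A=2+1/q$ and
$$G_i=\Big\{f\in A^{p,q}_\omega:f(0)\ne0,\ \int e_f\,d|\rho_i|<(2A+1)\log L_i\Big\}.$$
Norm convergence implies locally uniform convergence, and $\rho_i$ is supported away from $0$. So $G_i$ is open by Hurwitz's theorem. By (3.5) and Baire's theorem, it suffices to show that $\bigcup_{i\ge i_0}G_i$ is dense for each $i_0$.

Fix $f$ with $f(0)\ne0$; such functions are dense. Let $E$, with $\#E\le L_i$, index blocks carrying $\rho_i$, and put
$$P=L_i^{-A}\sum_{n\in E}\varepsilon_nu_n,\qquad|\varepsilon_n|=1.$$
Since $|P|^q\le L_i^{(1-A)q}\sum_{n\in E}|u_n|^q$ and the right side is radial, $\|P\|\le1/L_i$.

Let the $\varepsilon_n$ be independent and uniformly distributed on the circle. The mean of $\log|v+\varepsilon_nw|$ over $\varepsilon_n$ is at least $\log|w|$. Hence (3.3) gives
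$$\mathbb E\,e_{f+P}(t)\le A\log L_i+\frac1q+\bar y,\qquad t\in J_n,\ n\in E.$$
Integrate against $|\rho_i|$. For every large $i$, some choice of the $\varepsilon_n$ then gives $f+P\in G_i$. ∎

### 3.4. Necessity

**Proposition 3.3.** *Let $(a_i,b_i,k_i)$ be triples as in Subsection 3.2 with $b_i+1/k_i\to0$, and let $N_i,T_i$ be the associated functions. Let $S_i,L_i$ be as in Lemma 3.2, and assume $S_i\le T_i$.*

*Then for each $f$ in a dense $G_\delta$ subset of $A^{p,q}_\omega$, there is a subsequence $Z'$ of $Z(f)$ with the following property. If $Z'$ is a zero sequence for some $A^{u,s}_\omega$, then*
$$\frac1q\int S_i\,d\tau\le\frac1s\int N_i\,d\tau+C(q)\log L_i\quad\text{for infinitely many }i.\tag{3.6}$$

*Proof.* Take $f$ as in Lemma 3.2, write $Z=Z(f)$, and retain only the indices for which (3.4) holds. All sums below have finitely many non-zero terms.

The mean of $(V_\theta(\zeta))_+$ over $\theta$ is $T(y(\zeta))$. So for the $i$-th triple we can choose $\theta$ such that $V_i=V_\theta$ satisfies
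$$\sum_{\zeta\in Z}(V_i(\zeta))_+\ge\sum_{\zeta\in Z}T_i(y(\zeta))\ge\sum_{\zeta\in Z}S_i(y(\zeta)).$$
Let $X_i=\{\zeta\in Z:V_i(\zeta)<0\}$, counted with multiplicity. By (3.2), it is finite and lies in $\{a_i<y<b_i+1/k_i\}$.

Thin out the indices so that, for all retained $i$ and $j$,
$$b_i+\tfrac1{k_i}\le1,\qquad b_j+\tfrac1{k_j}<a_i\quad(j>i),\qquad\sum_{j<i}\#X_j\le\log L_i.$$
Set $Z'=Z\setminus\bigcup_jX_j$. By (3.2), $V_i$ vanishes on $X_j$ for $j>i$ and is at most $2$ on $X_j$ for $j<i$. Consequently,
$$\sum_{\zeta\in Z'}V_i(\zeta)\ge\sum_{\zeta\in Z}(V_i(\zeta))_+-2\log L_i\ge\frac1q\int S_i\,d\tau-(C+2)\log L_i.$$
If $Z'=Z(g)$ with $g\in A^{u,s}_\omega$, then $g(0)\ne0$. Lemma 3.1 yields (3.6), because $C_g\le\log L_i$ for large $i$. ∎

We apply this with $h=1/k$, $a=h$ and $b=4h$, so that $\alpha=1/(1+e^3)$. Always $T\ge N$. If $2h\le y\le4h$, then $v=k(y-a)\in[1,3]$, and (3.1) gives
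$$T(y)-N(y)=\alpha h\int_0^{2\pi}(-v-\sinh v\cos t)_+\frac{dt}{2\pi}\ge c_0h.$$
Here $c_0\in(0,\frac14]$ is an absolute constant, which exists because $\sinh v>v$ on $[1,3]$. Therefore
$$S:=N+c_0\Lambda_h\le T.$$
The measure $S''$ has total variation at most $2$ and is carried by the four points $h,2h,3h,4h$.

Let $h_i=1/k_i$ be any sequence with $D(h_i)\to\infty$. After discarding finitely many terms, we may take $L_i=D(h_i)\ge4$. Since $\int N_i\,d\tau\le\phi(h_i)$, inequality (3.6) implies, for $s\le q$,
$$\frac{c_0}qD(h_i)\le\Big(\frac1s-\frac1q\Big)\phi(h_i)+C\log D(h_i)\quad\text{for infinitely many }i.\tag{3.7}$$

If $\omega\notin\widehat{\mathcal D}$, such a sequence exists by Lemma 2.2(1), and (3.7) is impossible for $s=q$. So the subsequence $Z'$ of Proposition 3.3 is not a zero sequence for $A^{p,q}_\omega$. This proves Theorem 1.1. ∎

## 4. Heredity with a loss in the exponent

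### 4.1. The case $\gamma(\omega)<\infty$

Lemma A need not apply here, since $\log^+|f|$ may fail to be integrable. Instead, we replace the given zeros by a part of the Riesz measure of a radial majorant. This is Mokobodzki's argument for the Riesz decomposition property of potential cones; see [BH]. We prove the case we need.

**Lemma B.** *Let $v$ be continuous and subharmonic in $\mathbb D$. Let $f_1,f_2\in\mathcal H(\mathbb D)\setminus\{0\}$ satisfy $\log|f_1f_2|\le v$. Then there is a subharmonic $w\ge\log|f_1|$ with $\Delta w\le\Delta v$.*

*Proof.* The subharmonic minorants of $v-\log|f_2|$ include $\log|f_1|$. They are locally uniformly bounded above, by the sub-mean value inequality. The upper regularization $w$ of their supremum is the largest of them.

Let $Q\Subset\mathbb D$ be a disc, let $P_Q$ denote its Poisson integral, and put $\widetilde w=v+P_Q[w-v]$. This function is subharmonic in $Q$, and
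$$\widetilde w\le v+P_Q[-\log|f_2|]\le v-\log|f_2|.$$
Since $w-v$ is upper semicontinuous, $\limsup\widetilde w\le w$ at each point of $\partial Q$. Replacing $w$ by $\max\{w,\widetilde w\}$ in $Q$ therefore gives another subharmonic minorant. Hence $\widetilde w\le w$.

Thus $v-w$ satisfies the sub-mean value inequality on every such circle. It follows that $\Delta(v-w)\ge0$ as a distribution. ∎

**Proposition 4.1.** *Let $\gamma(\omega)<\infty$. There is $B=B(\omega,q)$ such that every subsequence $Z'$ of a zero sequence for $A^{p,q}_\omega$ is the zero sequence of some $g$ with*
$$\log|g(z)|\le B\big(1+\phi(y(z))\big),\qquad z\in\mathbb D.$$

*Proof.* We may assume $p<\infty$. Let $Z'\subset Z(f)$ with $f\in A^{p,q}_\omega$, and let $H_n$ be the Poisson integral of $|f(r_ne^{it})|^p$. By (2.2), $H_n(0)\lesssim e^{np/q}$. So
$$H=2\sum_{n\ge1}e^{-2np/q}H_n$$
is a positive harmonic function.

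Given $z$, put $y=y(z)$ and $n=\lfloor\Omega(y/2)\rfloor+1$. Then $|z|\le r_n^2$. Subharmonicity and Harnack's inequality give
$$|f(z)|^p\le H_n(z/r_n)\le2H_n(z)\le e^{2np/q}H(z).$$
Let $\widetilde H$ be a harmonic conjugate of $H$. The function $f_0=f\,(H+i\widetilde H)^{-1/p}$ has the same zeros as $f$. By Lemma 2.1(3),
$$\log|f_0(z)|\le\frac2q\big(1+\Omega(y/2)\big)\le v(z):=B_1(1+\phi(y)),\qquad B_1=B_1(\omega,q).$$

The function $v$ is constant near $0$, continuous and subharmonic. By (2.4), its Riesz measure in the coordinates $\zeta=e^{-t+ix}$ is $B_1\,d\tau(t)\frac{dx}{2\pi}$. By Weierstrass' theorem, $f_0=f_1f_2$ with $Z(f_1)=Z'$. Take $w$ from Lemma B. Its Riesz measure $\nu$ is dominated by that of $v$.

Choose $\ell\in\mathbb N$ with $2^\ell$ larger than the doubling constant of $1+\phi$, and put
$$U(z)=\int\log|E_\ell(R(z,\zeta))|\,d\nu(\zeta).$$
We have $\log|E_\ell(R)|\lesssim|R|^{\ell+1}$, and the same bound holds for the absolute value when $|R|\le\frac12$. For $y\le1$, the mean of $|R(z,\zeta)|^{\ell+1}$ over $|\zeta|=e^{-t}$ is $\lesssim t\min\{1,t/y\}^\ell$.

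Formula (2.4) gives $\int_{t>2y}t\,d\tau\le2\phi(y)$ and $t\,\tau([t,2t])\le2\phi(t/2)$. Hence
$$\int|R(z,\zeta)|^{\ell+1}d\nu(\zeta)\lesssim\phi(y)+\sum_{j\ge0}2^{-j\ell}\phi(2^{-j-1}y)\lesssim1+\phi(y).$$
So $U$ is subharmonic with Riesz measure $\nu$, and $U\le B(1+\phi(y))$. For $y>1$, this bound follows from the maximum principle after enlarging $B$.

By Weyl's lemma, $w=U+\operatorname{Re}G$ for some $G\in\mathcal H(\mathbb D)$. Then $g=f_1e^{-G}$ satisfies $Z(g)=Z'$ and $\log|g|\le U$. ∎

### 4.2. The case $\gamma(\omega)=\infty$

We now match the frequency $k$ to the slope of $\log\phi$. The next lemma plays the role of a Pólya peak argument. Define the decreasing function $Y$ by $\phi(Y(\lambda))=e^\lambda$, so that $Y(\lambda)\to0$ as $\lambda\to\infty$.

**Lemma 4.2.** *If $\gamma(\omega)=\infty$ and $K\ge1$, there are arbitrarily large $\lambda$ such that*
$$\frac{Y(\lambda)+Y(\lambda+K)}2-\frac1K\int_0^KY(\lambda+t)\,dt\le\frac{Y(\lambda)-Y(\lambda+K)}K.\tag{4.1}$$

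*Proof.* Suppose the opposite inequality holds for all large $\lambda$. Integrate it over $[\lambda,\infty)$, using
$$\int_\lambda^\infty\big(Y(x)-Y(x+t)\big)\,dx=\int_0^tY(\lambda+x)\,dx.$$
This gives
$$\frac1K\int_0^KY(\lambda+t)\,dt\le\int_0^K\Big(\frac12-\frac tK\Big)Y(\lambda+t)\,dt\le\frac K8\big(Y(\lambda)-Y(\lambda+K)\big).$$
The left side is at least $Y(\lambda+K)$. Hence $Y(\lambda)\ge(1+8/K)Y(\lambda+K)$ for all large $\lambda$.

It follows that $\phi(y/(1+8/K))\le e^K\phi(y)$ for small $y$. Iterating and applying Lemma 2.1(3), we get $\gamma(\omega)<\infty$, a contradiction. ∎

**Proposition 4.3.** *If $\gamma(\omega)=\infty$, some subsequence of a zero sequence for $A^{p,q}_\omega$ is not a zero sequence for any $A^{u,s}_\omega$, $0<u\le\infty$, $0<s<\infty$.*

*Proof.* For each $K\in\mathbb N$, choose $\lambda\ge K$ satisfying (4.1) and $Y(\lambda)\le1$. Put
$$a=Y(\lambda+K),\qquad b=Y(\lambda),\qquad k=\Big\lceil\frac K{b-a}\Big\rceil.$$
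Then $b+1/k\to0$ as $K\to\infty$. Since $\beta\le\alpha e^{K+1}$, the quantity $\Phi=\int N\,d\tau=\alpha\phi(a)+\beta\phi(b)$ satisfies
$$e^\lambda\le\Phi\le4\alpha\phi(a).$$

Take $S=W/\pi$. Then $S\le T$, because $N\ge0$. The measure
$$W''=k^2W\,dy+\alpha\delta_a-\beta\delta_b$$
has total variation $2\beta\le2$. It is concentrated on $[a,\infty)$, which meets at most $L=\phi(a)+1$ blocks. Also $\log L\le2\lambda+1\le2\Phi$.

By (3.1), $W'(y)\ge\frac\alpha2e^{k(y-a)}$ on $(a,b)$, and $W'\ge-\beta/2$ on $(b,\infty)$. Substituting $y=Y(\lambda+t)$ on $(a,b)$, we obtain
$$\int W\,d\tau=\int_a^\infty W'|\phi'|\,dy\ge\frac\alpha2\int_0^Ke^{\lambda+t+k(Y(\lambda+t)-a)}\,dt-\frac\beta2\phi(b).$$
By (4.1), the mean of $k(Y(\lambda+t)-a)$ over $[0,K]$ is at least $K/2-1$. Jensen's inequality therefore bounds the last integral from below by $Ke^{\lambda+K-1}=K\phi(a)/e$. Hence
$$\int S\,d\tau\ge\frac1\pi\Big(\frac K{24}-\frac12\Big)\Phi.$$

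Apply Proposition 3.3 to these triples. If the resulting $Z'$ were a zero sequence for some $A^{u,s}_\omega$, then (3.6), divided by $\Phi$, would give
$$\frac1{\pi q}\Big(\frac K{24}-\frac12\Big)\le\frac1s+2C(q)$$
for infinitely many $K$. This is impossible. ∎

### 4.3. Proofs of Theorems 1.2 and 1.3 and Corollary 1.4

*Proof of Theorem 1.2.* Part (3) is contained in Proposition 4.3. Part (2) follows from Proposition 4.1: since $\phi\le\Omega$, formula (2.1) gives $g\in A^s_\omega$ whenever $sB<1$.

For (1), first let $\gamma(\omega)=1$. Given $\varepsilon>0$, we have
$$\Omega(2^{-j}y)\le(1+\varepsilon)^j\Omega(y)$$
for all $j\ge0$ and all small $y$. In particular $\Omega(y)=O(y^{-1/2})$, so Lemma A applies to functions in $A^p_\omega$. Together with Lemma 2.1, it gives
$$\log M_p(e^{-y},g)\le(1+o(1))\frac{\Omega(y)}p,\qquad y\to0^+.$$
By (2.1), $g\in A^s_\omega$ for every $s<p$.

If $1<\gamma(\omega)<\infty$, Lemma 2.2(2) provides $\varepsilon>0$ and $h_i=1/k_i\to0$ with $D(h_i)\ge\varepsilon\phi(h_i)$. Inequality (3.7) with $q=p$ then forces $p/s\ge1+c_0\varepsilon$. So the corresponding $Z'$ is not a zero sequence for $A^s_\omega$ when $s<p$ is close to $p$. The case $\gamma(\omega)=\infty$ is covered by (3). ∎

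*Proof of Theorem 1.3.* Choose $0=s_0<s_1<\cdots$ with $\Psi(s_n)=\Psi(0)+n$. Let $\omega$ be constant on each $[s_n,s_{n+1})$, with integral over that interval proportional to $e^{-n}$. Then $\Omega(y)=\Psi(e^{-y})+O(1)$.

Thus the doubling condition on $\Psi$ is equivalent to $\gamma(\omega)<\infty$. By Lemma 2.1 and (2.1), we also have $\mathcal A_\Psi=\bigcup_{q>0}A^{\infty,q}_\omega$. Propositions 4.1 and 4.3, with $p=\infty$, give the two implications. ∎

*Proof of Corollary 1.4.* For (1), choose $s_j\uparrow1$, $j\ge1$, such that $\eta(s_j)\le1/(j+1)!$ and $s_{j+1}>s_j':=\frac{1+s_j}2$. Put $s_0'=0$. Define $\omega=1/j!$ on $[s'_{j-1},s_j]$, and interpolate linearly on $[s_j,s_j']$. Then $\eta\le\omega\le1$, while
$$\widehat\omega(s_j)\ge\frac{1-s_j}{4\,j!},\qquad\widehat\omega(s_j')\le\frac{1-s_j}{2\,(j+1)!}.$$
So $\omega\notin\widehat{\mathcal D}$, and Theorem 1.1 applies.

For (2), take $f$ and $Z'$ from the proof of Theorem 1.1. Let $I$ consist of the functions in $A^p_\omega$ that vanish on $Z'$, counting multiplicities.

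Given $\zeta\in\mathbb D$, division of $f$ by a suitable power of $z-\zeta$ produces an element of $I$ whose order at $\zeta$ equals the multiplicity of $\zeta$ in $Z'$. A single generator of $I$ would therefore have zero sequence exactly $Z'$, which is impossible.

Finally, $0\notin Z'$, so $zI=\{h\in I:h(0)=0\}$. For $p=2$, the space $I\ominus zI$ is thus one-dimensional and cannot generate $I$. ∎
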